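\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Random attractors for superlinear reaction-diffusion equations
with random generators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blessing, Seitz, Sonner and Tang proved that reaction-diffusion equations with
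random time-dependent diffusion, superlinear drift and additive trace-class noise
are globally well-posed and have a random attractor. We derive both statements
from one pointwise inequality: once the stochastic convolution is subtracted, the
modulus of the solution lies below the solution of a linear equation. No
stationary Ornstein-Uhlenbeck process and no nonlinear energy estimates are
needed, and dissipativity of the drift can be weakened to a sign condition.
\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the long-time dynamics of the stochastic reaction-diffusion
equation
\begin{equation}\label{eq:main}
\begin{cases}
\mathrm{d}u=[A(t,\omega)u+F(u)+f]\dd t+\sigma\dd W_t,\\
u(0)=u_0,
\end{cases}
\end{equation}
with Dirichlet conditions on a bounded smooth domain $D\subset\R^N$. Here $W$ is
an $L^2(D)$-valued Brownian motion, $\sigma>0$, and
$A(t,\omega)u=\nabla\cdot(\cE(x,\theta_t\omega)\nabla u)$ is an elliptic operator
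whose coefficients are driven by the Wiener shift $\theta$. For dissipative $F$
with subcritical growth of order $\rho$, Blessing, Seitz, Sonner and Tang
\cite[Theorems 4.10 and 4.14]{BSST} showed that \eqref{eq:main} generates a random
dynamical system with a unique random attractor in a fractional power space
$X_\alpha\hookrightarrow L^{2\rho}(D)$. Our purpose is to give a simpler proof of
this result.

Random attractors for reaction-diffusion equations with additive noise go back to
\cite{CF}, and a variational theory is developed in \cite{GLR}. When the generator
is random, its evolution family $U(t,s,\omega)$ is not adapted in $s$, so the
stochastic convolution is not an It\^o integral. The pathwise mild solutions of
Pronk and Veraar \cite{PV} use in its place the expression
\begin{equation}\label{eq:PV}
h(t)=\sigma U(t,0)W_t-\sigma\int_0^tU(t,s)A(s)(W_t-W_s)\dd s .
\end{equation}
Attractors for such solutions were obtained in \cite{KNS} for globally Lipschitz
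$F$, and in \cite{BSST} for superlinear $F$.

The proof in \cite{BSST} begins with a local existence theory and the construction
of a stationary Ornstein-Uhlenbeck type process, which has to be shown to be
tempered in fractional power spaces. It continues with an energy estimate in
$L^2$, a second one in $L^{\rho+1}$ combined with a uniform Gronwall argument, and
a bootstrap through spaces of negative order. These three estimates are then
revisited to produce three successive absorbing sets.

We use the following observation instead. Write $u=v+h$. At a point where $v>0$,
either $u>0$, and then $F(u)$ is bounded above by a constant, or $|u|\le|h|$. The
case $v<0$ is symmetric. Hence $\operatorname{sgn}(v)F(u)\le C(1+|h|^\rho)$, and
the weak maximum principle gives
\begin{equation}\label{eq:idea}
|v(t)|\le U(t,0)|u_0|+\int_0^tU(t,s)\big(C(1+|h(s)|^\rho)+|f|\big)\dd s .
\end{equation}
The unknown does not appear on the right. The $L^2$-norm of \eqref{eq:idea} gives
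dissipation. Its $L^{2\rho}$-norm bounds $F(u)$ in $L^2$, which gives global
existence and compactness. Since \eqref{eq:idea} is needed only on bounded time
intervals, a deterministic bound for $h$ by the H\"older seminorm of the Brownian
path takes the place of the stationary process.

The ingredients have well-known antecedents. Domination by a linear equation is
used for deterministic pullback attractors in \cite{RRV}, and for linear
multiplicative noise in \cite{Wang}. One-sided bounds for $F(v+h)$ are a classical
route to global existence \cite[Chapter 7]{DPZ}. Pathwise estimates on short
intervals are iterated to obtain absorbing sets in \cite{BGS}, and convolutions
are treated as Young or rough integrals in \cite{GLT,GHN}. What we add is that
these ideas together reduce the theorem of \cite{BSST} to \eqref{eq:idea}. No
result of \cite{BSST} is used. We quote only classical linear theory, Young's
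integral, and the abstract criterion for attractors which is also quoted there.

The note is organized as follows. Section~\ref{sec:pre} recalls random dynamical
systems and the linear theory, and Section~\ref{sec:noise} bounds the stochastic
convolution. The nonlinear argument occupies Sections~\ref{sec:global}
and~\ref{sec:attr}, where the main result is proved as Theorems~\ref{thm:global}
and~\ref{thm:attr}. Remark~\ref{rem:hyp} compares our hypotheses with those of
\cite{BSST}, including the reading of the growth condition when $N=1$, and
Section~\ref{sec:one} treats $N=1$ without that condition. We do not consider the
variant for higher-order operators in \cite[Section 4.3]{BSST}, for which no
maximum principle is available.

\section{Preliminaries}\label{sec:pre}

Let $X=L^2(D)$ with norm $\|\cdot\|$. Let $X_a$, $|a|\le1$, be the Hilbert scale
of the Dirichlet Laplacian, with norms $\|y\|_a=\|(-\Delta)^ay\|$. Thus
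$X_1=H^2(D)\cap H^1_0(D)$, $X_{1/2}=H_0^1(D)$ and $X_{-a}=X_a'$. This is a complex
interpolation scale, and $X_b\hookrightarrow X_a$ is compact for $a<b$. We write
$\|\cdot\|_{a\to b}$ for the norm of $\cL(X_a,X_b)$. The phase space is $X_\alpha$,
and we fix two auxiliary exponents $\eta,\gamma$ with
\[
0\le\alpha<\eta<\gamma<\tfrac12 .
\]
Constants $C$ may depend on these exponents, on the data of the equation and on an
upper bound for the length of the time interval. They never depend on $\omega$ or
on initial values.

\subsection{Random dynamical systems}

We realize the two-sided Brownian motion as $W_t(\omega)=\omega_t$ on a set
$\Omega$ of paths of full Wiener measure. This set is invariant under the shifts
$\theta_t\omega=\omega_{t+\cdot}-\omega_t$, and its elements are locally H\"older
continuous in $X$ of every order less than $1/2$. Let $[\omega]_{s,t}$ be the
$\gamma$-H\"older seminorm on $[s,t]$. The random variables $[\omega]_{n,n+1}$,
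$n\in\mathbb Z$, are identically distributed, and integrable by Kolmogorov's
continuity theorem. By the Borel-Cantelli lemma, almost surely
$[\omega]_{n,n+1}\le|n|$ for all but finitely many $n$. Hence the shift-invariant
set
\begin{equation}\label{eq:Omega0}
\Omega_0=\Big\{\omega\in\Omega:\
\sup_{t\in\R}\frac{[\omega]_{t-1,t}}{1+|t|}<\infty\Big\}
\end{equation}
has full measure. Statements about long-time behavior refer to
$\omega\in\Omega_0$.

A \emph{continuous random dynamical system} on $X_\alpha$ is a measurable map
$\phi:\R_+\times\Omega\times X_\alpha\to X_\alpha$, continuous in its last
argument, with $\phi(0,\omega,\cdot)=\mathrm{Id}$ and
$\phi(t+s,\omega,\cdot)=\phi(t,\theta_s\omega,\phi(s,\omega,\cdot))$. A
\emph{random set} is a family of nonempty closed sets $B(\omega)\subset X_\alpha$
whose distance from each fixed point is measurable. It is \emph{tempered in $X_a$},
written $B\in\cD_a$, if
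\[
\lim_{t\to\infty}e^{-\varepsilon t}\sup_{y\in B(\theta_{-t}\omega)}\|y\|_a=0
\qquad\text{for all }\varepsilon>0 .
\]
Clearly $\cD_\eta\subset\cD_\alpha\subset\cD_0$.

\begin{definition}
A compact random set $\cA$ is a \emph{random attractor} if, almost surely,
$\phi(t,\omega,\cA(\omega))=\cA(\theta_t\omega)$ for all $t\ge0$, and if it
attracts every $B\in\cD_\alpha$. The latter means that the Hausdorff semidistance
in $X_\alpha$ from $\phi(t,\theta_{-t}\omega,B(\theta_{-t}\omega))$ to
$\cA(\omega)$ tends to zero almost surely as $t\to\infty$.
\end{definition}

The standard existence criterion holds for any inclusion-closed family of random
sets. We state it for $\cD_0$.

\begin{theorem}[{\cite[Theorem 3.5]{FS}}]\label{thm:FS}
Let $\phi$ be a continuous random dynamical system on $X_\alpha$. Suppose that
$K\in\cD_0$ is compact in $X_\alpha$ and absorbs every $B\in\cD_0$, that is,
$\phi(t,\theta_{-t}\omega,B(\theta_{-t}\omega))\subset K(\omega)$ for
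$t\ge t_B(\omega)$. Then $\phi$ has a random attractor $\cA\subset K$, and $\cA$
attracts every $B\in\cD_0$.
\end{theorem}

A random attractor is almost surely unique, whether or not it is required to be
tempered (cf.\ \cite{Crauel}). Indeed, let $\cA$ and $\cA'$ be two of them. By
Poincar\'e recurrence, for almost every $\omega$ some centered ball $B$ of integer
radius contains $\cA'(\theta_{-n}\omega)$ for infinitely many $n$. For these $n$ we
have $\cA'(\omega)\subset\phi(n,\theta_{-n}\omega,B)$. So
$\cA'(\omega)\subset\cA(\omega)$, and equality follows by symmetry.

\subsection{The linear equation}

The assumptions on the diffusion matrix are those of \cite{BSST}.
\begin{itemize}
\item[\textbf{(E)}] The map $\cE:D\times\Omega\to\R^{N\times N}_{\rm sym}$ is
measurable, and there are $\delta,M,\nu>0$ such that, for all $\omega,t,s$,
\[
\cE\ge\delta\,\mathrm{Id},\qquad
\|\cE(\cdot,\omega)\|_{C^1}\le M,\qquad
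\|\cE(\cdot,\theta_t\omega)-\cE(\cdot,\theta_s\omega)\|_{L^\infty}\le M|t-s|^\nu .
\]
\end{itemize}
We usually suppress $\omega$. By Poincar\'e's inequality there is $\lambda>0$ with
$\langle A(t)y,y\rangle\le-\lambda\|y\|^2$ for $y\in X_{1/2}$. We use two classical
theorems about the problem
\begin{equation}\label{eq:lin}
y'=A(t)y+g,\qquad y(0)=y_0 .
\end{equation}

\emph{Lions' theorem} \cite[Chapter XVIII]{DL}. For $y_0\in X$ and
$g\in L^2(0,T;X)$, problem \eqref{eq:lin} has a unique solution in
$\cW=L^2(0,T;X_{1/2})\cap H^1(0,T;X_{-1/2})$, which is the limit of its Galerkin
approximations. The space $\cW$ embeds into $C([0,T];X)$ and contains
$C^1([0,T];X_{1/2})$ as a dense subspace.

\emph{The Sobolevskii-Tanabe theorem} \cite[Section 5.2]{Tanabe},
\cite[Sections II.4--II.5]{Amann}. Let $E_1\hookrightarrow E_0$ be densely embedded
Banach spaces. Let $A:[0,T]\to\cL(E_1,E_0)$ be H\"older continuous, with
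$(z-A(t))^{-1}$ bounded in $\cL(E_0,E_1)$ uniformly in $t$ and
$\operatorname{Re}z\ge0$. Then there is a strongly continuous evolution family $U$
on $E_0$ such that, for $s<t$, we have $\partial_tU(t,s)=A(t)U(t,s)$ on $E_0$,
$\partial_sU(t,s)=-U(t,s)A(s)$ strongly on $E_1$, and
\begin{equation}\label{eq:ST}
\|U(t,s)\|_{\cL(E_0)}+\|U(t,s)\|_{\cL(E_1)}+(t-s)\|U(t,s)\|_{\cL(E_0,E_1)}\le C .
\end{equation}
Here $C$ depends only on $T$ and on the constants in the hypotheses.

The next lemma collects their standard consequences.

\begin{lemma}\label{lem:lin}
Under {\rm(E)} there is a strongly measurable evolution family $U(t,s,\omega)$
with $U(t+r,s+r,\omega)=U(t,s,\theta_r\omega)$ and the following properties.
\begin{itemize}
\item[i)] For $s<t$ and $\eta-1\le a\le b\le\eta$,
\[
\|U(t,s)\|_{a\to b}\le C(t-s)^{a-b},\qquad
\|U(t,s)-\mathrm{Id}\|_{0\to\eta-1}\le C(t-s)^{1-\eta}.
\]
\item[ii)] The solution $y\in\cW$ of \eqref{eq:lin} is
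$y(t)=U(t,0)y_0+\int_0^tU(t,s)g(s)\dd s$. It belongs to $C([0,T];X_\alpha)$ if
$y_0\in X_\alpha$ and $g\in L^\infty(0,T;X)$. Moreover,
$\|U(t,s)\|_{0\to0}\le e^{-\lambda(t-s)}$.
\item[iii)] Let $\mu\ge0$ be a constant. If $y_0\le\mu$, and $g\le0$ almost
everywhere on $\{y>\mu\}$, then $y\le\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
i) By elliptic regularity \cite[Theorem 8.12]{GT}, the self-adjoint operator
$A(t)$ in $X$ has domain $X_1$, and $\|A(t)y\|\simeq\|y\|_1$ uniformly in $t$ and
$\omega$. Interpolation and duality give $\|(-A(t))^ay\|\simeq\|y\|_a$ for
$|a|\le1$. The spectral theorem therefore yields the required resolvent bound for
$(E_0,E_1)=(X_{\eta-1},X_\eta)$. Interpolating between
\[
\|A(t)-A(s)\|_{0\to-1}\le C\quad\text{and}\quad
\|A(t)-A(s)\|_{1/2\to-1/2}\le C|t-s|^\nu
\]
gives $\|A(t)-A(s)\|_{\eta\to\eta-1}\le C|t-s|^{2\eta\nu}$. So $U$ exists, and the
first estimate follows from \eqref{eq:ST} by interpolation. The second follows by
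integrating $\|A(r)U(r,s)\|_{0\to\eta-1}\le C(r-s)^{-\eta}$ over $r\in(s,t)$.

ii) For $y\in C^1([0,T];X_{1/2})$, differentiating $U(t,s)y(s)$ in $s$ gives
\[
y(t)=U(t,0)y(0)+\int_0^tU(t,s)\big(y'(s)-A(s)y(s)\big)\dd s
\quad\text{in }X_{\eta-1},
\]
and this extends to $\cW$ by density. In particular, $U$ is the solution operator
from Lions' theorem. The shift identity thus follows from uniqueness,
measurability from the Galerkin approximation, and exponential decay from testing
with $y$. If $y_0\in X_\eta$ and $g\in L^\infty(0,T;X)$, then $y$ is bounded in
$X_\eta$ and continuous in $X$, hence continuous in $X_\alpha$. The case
$y_0\in X_\alpha$ follows by density and i).

iii) Test \eqref{eq:lin} with $p=(y-\mu)^+\in L^2(0,T;X_{1/2})$. As $p(0)=0$,
\[
\tfrac12\|p(t)\|^2=\int_0^t\langle y',p\rangle\dd s
=\int_0^t\!\!\int_D\big(-\nabla p\cdot\cE\nabla p+gp\big)\dd x\dd s\le0 .
\]
The first equality is the chain rule, which extends from $C^1([0,T];X_{1/2})$ to
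$\cW$ by density (cf.\ \cite{Wachsmuth}).
\end{proof}

\section{The stochastic convolution and pathwise mild solutions}\label{sec:noise}

We recall Young's theorem \cite{Young}, \cite[Chapter 4]{FH}. Let $I\subset[0,t]$
be a compact interval and let $G:I\to\cL(X,X_\eta)$ have finite $\kappa$-H\"older
seminorm $[G]_\kappa$, where $\kappa+\gamma>1$. Then the Riemann-Stieltjes integral
of $G$ against $\omega$ exists, and
\begin{equation}\label{eq:young}
\Big\|\int_IG(s)\dd\omega_s\Big\|_\eta
\le C\Big(\sup_I\|G\|_{0\to\eta}+|I|^\kappa[G]_\kappa\Big)|I|^\gamma[\omega]_{0,t}.
\end{equation}

\begin{lemma}\label{lem:h}
For every $\omega\in\Omega$ and $t>0$, the limit
$h(t,\omega)=\sigma\lim_{b\uparrow t}\int_0^bU(t,s,\omega)\dd\omega_s$ exists in
$X_\eta$. With $h(0,\omega)=0$, we have for $t,r\ge0$
\begin{align}
\|h(t,\omega)\|_\eta&\le Ct^{\gamma-\eta}[\omega]_{0,t},\label{eq:hbound}\\
h(t+r,\omega)&=U(t+r,r,\omega)h(r,\omega)+h(t,\theta_r\omega).\label{eq:hshift}
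\end{align}
As a map into $X_\alpha$, $h$ is continuous in $t$ and measurable in $\omega$.
\end{lemma}

\begin{proof}
For $s<s'$ in $[t-2\ell,t-\ell]$, Lemma~\ref{lem:lin}~i) gives
$\|U(t,s)\|_{0\to\eta}\le C\ell^{-\eta}$ and
\[
\|U(t,s)-U(t,s')\|_{0\to\eta}
\le\|U(t,s')\|_{\eta-1\to\eta}\|U(s',s)-\mathrm{Id}\|_{0\to\eta-1}
\le C\ell^{-1}(s'-s)^{1-\eta}.
\]
By \eqref{eq:young} with $\kappa=1-\eta$, the integral over any subinterval of
$[t-2\ell,t-\ell]$ has norm at most $C\ell^{\gamma-\eta}[\omega]_{0,t}$. Summing
over $\ell=2^{-j}t$, $j\ge1$, proves convergence and \eqref{eq:hbound}. Splitting
the integral at $r$ gives \eqref{eq:hshift}. By \eqref{eq:hbound},
\eqref{eq:hshift} and Lemma~\ref{lem:lin}~i), $h$ is locally bounded in $X_\eta$
and locally H\"older continuous in $X_{\eta-1}$, hence continuous in $X_\alpha$. It
is measurable as a limit of Riemann sums.
\end{proof}

This $h$ is the process \eqref{eq:PV}. Indeed, that formula is used in
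\cite{PV,BSST} with $U(t,\cdot)\in C^1([0,t);\cL(X))$, and $U(t,s)A(s)$ stands for
$-\partial_sU(t,s)$. Integration by parts then gives
\[
\int_0^bU(t,s)\dd\omega_s
=U(t,b)(\omega_b-\omega_t)+U(t,0)\omega_t
-\int_0^bU(t,s)A(s)(\omega_t-\omega_s)\dd s,
\]
and the first term on the right tends to zero in $X$ as $b\uparrow t$. The
following notion of solution is therefore the one in \cite{BSST}.

\begin{definition}
A global \emph{pathwise mild solution} of \eqref{eq:main} is a function
$u\in C([0,\infty);X_\alpha)$ such that, for all $t\ge0$,
\begin{equation}\label{eq:mild}
u(t)=U(t,0,\omega)u_0+\int_0^tU(t,s,\omega)\big(F(u(s))+f\big)\dd s+h(t,\omega).
\end{equation}
\end{definition}

\section{Random attractors for reaction-diffusion equations}\label{sec:main}

From now on (E) holds and $f\in X$. We impose two conditions on $F:\R\to\R$.
\begin{itemize}
\item[\textbf{(F1)}] There is $\rho\ge1$ such that
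$X_\alpha\hookrightarrow L^{2\rho}(D)$ and
\[
|F(a)-F(b)|\le C_F\big(1+|a|^{\rho-1}+|b|^{\rho-1}\big)|a-b|
\qquad\text{for all }a,b\in\R .
\]
\item[\textbf{(F2)}] $aF(a)\le C_F|a|$ for all $a\in\R$.
\end{itemize}
By (F1) we have $|F(a)|\le C(1+|a|^\rho)$, and by H\"older's inequality
$F:L^{2\rho}(D)\to X$ is Lipschitz on bounded sets.

\begin{remark}\label{rem:hyp}
An exponent $\alpha<1/2$ as in (F1) exists for every $\rho$ if $N\le2$, and for
$\rho<N/(N-2)$ if $N\ge3$. This is the range in \cite{BSST}. The dissipativity
assumed there, $aF(a)\le-C_0|a|^{\rho+1}+C_1$, implies (F2), because it makes
$aF(a)$ negative for large $|a|$. The further conditions $f\in X_\alpha$ and
$\frac{N(\rho-1)}{4(\rho+1)}\le\alpha<\frac N4$ of \cite{BSST} are not needed.

For $N=1$ the wording of \cite{BSST} can be read as asking only that $F$ be locally
Lipschitz. We count the growth bound among the hypotheses also in that case, since
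the proofs of Lemmas 4.4, 4.6, 4.8 and 4.9 there use it in every dimension. Without
it, $F$ need not even act on $X_\alpha$ for $\alpha<1/4$: this space contains
functions with a singularity $|x-x_0|^{-\varepsilon}$, whose image under
$F(a)=-ae^{a^2}$ is not locally integrable. Section~\ref{sec:one} shows what the
method gives without the growth bound.
\end{remark}

\subsection{Global existence}\label{sec:global}

The following lemma is the only a priori estimate we need. The factor $c$ lets it
apply to a truncated equation as well.

\begin{lemma}\label{lem:dom}
Assume {\rm(F1)} and {\rm(F2)}. Let $v_0\in X$, let $z\in C([0,T];X_\alpha)$, and
let $c:[0,T]\to(0,1]$ be measurable. Suppose that $F(cu)\in L^2(0,T;X)$ and
\[
u(t)=z(t)+U(t,0)v_0+\int_0^tU(t,s)\big(F(c(s)u(s))+f\big)\dd s,\qquad t\in[0,T].
\]
Then, for $t\in[0,T]$ and with $C$ independent of $c$ and $z$,
\begin{equation}\label{eq:dom}
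|u(t)|\le U(t,0)|v_0|+\zeta(t),\qquad\text{where}\quad
\|\zeta(t)\|_{L^{2\rho}}\le C\Big(1+\sup_{[0,T]}\|z\|_\alpha\Big)^\rho .
\end{equation}
\end{lemma}

\begin{proof}
The function $v=u-z$ solves \eqref{eq:lin} with initial value $v_0$ and
$g=F(cu)+f$. Consider a point where $v>0$. If $u>0$, then $F(cu)\le C_F$ by (F2).
Otherwise $z<u\le0$, so $|cu|\le|z|$ and $F(cu)\le C(1+|z|^\rho)$. Arguing
symmetrically where $v<0$, we find
\[
\pm g\le k:=C(1+|z|^\rho)+|f|\qquad\text{on }\{\pm v>0\}.
\]
Put $w(t)=U(t,0)|v_0|+\int_0^tU(t,s)k(s)\dd s$. Lemma~\ref{lem:lin}~iii) with
$\mu=0$, applied to $-w$, shows that $w\ge0$. Now $y=\pm v-w$ solves \eqref{eq:lin}
with $y(0)\le0$ and with forcing $\pm g-k$, which is nonpositive on
$\{y>0\}\subset\{\pm v>0\}$. So $y\le0$ by the same principle, that is,
$|v|\le w$.

This is the first inequality in \eqref{eq:dom}, with
$\zeta(t)=|z(t)|+\int_0^tU(t,s)k(s)\dd s$. The second follows from
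$X_\alpha\hookrightarrow L^{2\rho}(D)$ and
\[
\|U(t,s)k(s)\|_\alpha\le C(t-s)^{-\alpha}\big(1+\|z(s)\|_{L^{2\rho}}^\rho\big).
\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:global}
Assume {\rm(E)}, {\rm(F1)}, {\rm(F2)} and $f\in X$. For every $\omega\in\Omega$ and
$u_0\in X_\alpha$, equation \eqref{eq:main} has a unique global pathwise mild
solution $u$, and $\phi(t,\omega,u_0)=u(t)$ is a continuous random dynamical system
on $X_\alpha$.
\end{theorem}

\begin{proof}
Fix $T>0$. For $R>0$, the radial retraction
$\pi_Ry=Ry/\max\{R,\|y\|_{L^{2\rho}}\}$ is $2$-Lipschitz in $L^{2\rho}(D)$. Hence
$F\circ\pi_R:X_\alpha\to X$ is globally Lipschitz, say with constant $L_R$. With
$F\circ\pi_R$ in place of $F$, the right-hand side of \eqref{eq:mild} maps
$C([0,T];X_\alpha)$ into itself. In the norm $\sup_te^{-mt}\|u(t)\|_\alpha$ its
Lipschitz constant is at most $CL_R\int_0^\infty s^{-\alpha}e^{-ms}\dd s$, which is
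less than one for large $m$. So it has a unique fixed point $u_R$. This is
Lipschitz in $u_0$, and measurable in $\omega$ as the limit of the Picard iterates.

Lemma~\ref{lem:dom} with $v_0=0$ and $z=U(\cdot,0)u_0+h$, together with
\eqref{eq:hbound}, gives
\[
\sup_{[0,T]}\|u_R\|_{L^{2\rho}}\le C\big(1+\|u_0\|_\alpha+[\omega]_{0,T}\big)^\rho
\]
with $C$ independent of $R$. Once $R$ exceeds the right-hand side, the truncation
is inactive and $u_R$ solves \eqref{eq:mild} on $[0,T]$. Conversely, any solution
on $[0,T]$ equals $u_R$ for large $R$. This proves existence and uniqueness.

One $R$ serves for all $u_0$ in a bounded set. Thus $\phi=\lim_{R\to\infty}u_R$ is
continuous in $(t,u_0)$ and measurable in $\omega$, hence jointly measurable. By
\eqref{eq:hshift}, $u(r+\cdot)$ solves \eqref{eq:mild} for $\theta_r\omega$ with
initial value $u(r)$, so uniqueness gives the cocycle property.
\end{proof}

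Random initial values are inserted pathwise. Since $u(t)$ is built from the noise
and the coefficients on $[0,t]$, the solution is adapted if the coefficients are
adapted and $u_0$ is measurable at time zero.

\subsection{Random attractors}\label{sec:attr}

We first estimate one time step in terms of
$Y(\omega)=(1+[\omega]_{-1,0})^\rho$.

\begin{lemma}\label{lem:step}
Under the assumptions of Theorem~\ref{thm:global}, for all $\omega\in\Omega$,
$u_0\in X_\alpha$ and $T\in[0,1]$,
\begin{align}
\|\phi(T,\theta_{-T}\omega,u_0)\|&\le e^{-\lambda T}\|u_0\|+CY(\omega),
\label{eq:step0}\\
\|\phi(1,\theta_{-1}\omega,u_0)\|_\eta&\le C\big(\|u_0\|+Y(\omega)\big)^\rho.
\label{eq:step1}
\end{align}
\end{lemma}

\begin{proof}
Let $u=\phi(\cdot,\theta_{-T}\omega,u_0)$. Apply Lemma~\ref{lem:dom} with $v_0=u_0$
and $z=h(\cdot,\theta_{-T}\omega)$. Since
$[\theta_{-T}\omega]_{0,T}\le[\omega]_{-1,0}$, we obtain
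\[
|u(t)|\le U(t,0)|u_0|+\zeta(t),\qquad
\|\zeta(t)\|_{L^{2\rho}}\le CY(\omega),\qquad t\in[0,T].
\]
Taking the $L^2$-norm at $t=T$ gives \eqref{eq:step0}. For $T=1$ and
$t\in[\frac12,1]$, taking the $L^{2\rho}$-norm and using
$\|U(t,0)\|_{0\to\alpha}\le C$ gives
$\|u(t)\|_{L^{2\rho}}\le C(\|u_0\|+Y(\omega))$. Hence
$\|F(u(t))+f\|\le C(\|u_0\|+Y(\omega))^\rho$ for these $t$. Restarting
\eqref{eq:mild} at time $\frac12$, we get
\[
\|u(1)\|_\eta\le C\|u(\tfrac12)\|
+C\int_{1/2}^1(1-s)^{-\eta}\|F(u(s))+f\|\dd s+C[\omega]_{-1,0},
\]
and \eqref{eq:step1} follows.
\end{proof}

\begin{theorem}\label{thm:attr}
Assume {\rm(E)}, {\rm(F1)}, {\rm(F2)} and $f\in X$. Then $\phi$ has a unique random
attractor $\cA$ in $X_\alpha$. It is tempered in $X_\eta$, and it attracts every
random set that is tempered in $L^2(D)$.
\end{theorem}

\begin{proof}
For $\omega\in\Omega_0$ put
\[
r(\omega)=\sum_{j\ge0}e^{-\lambda j}Y(\theta_{-j}\omega)
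=Y(\omega)+e^{-\lambda}r(\theta_{-1}\omega).
\]
By \eqref{eq:Omega0} the series converges, and $r(\theta_t\omega)=O(|t|^\rho)$ as
$|t|\to\infty$. For $t\ge1$ the cocycle property reads
\[
\phi(t,\theta_{-t}\omega,u_0)=\phi(1,\theta_{-1}\omega,u_1),\qquad
u_1=\phi(t-1,\theta_{-(t-1)}\theta_{-1}\omega,u_0).
\]
So \eqref{eq:step0} and induction on $\lfloor t\rfloor$ give, with the constant
from \eqref{eq:step0},
\begin{equation}\label{eq:L2}
\|\phi(t,\theta_{-t}\omega,u_0)\|\le e^{-\lambda t}\|u_0\|+Cr(\omega),
\qquad t\ge0 .
\end{equation}
Bounding $u_1$ by \eqref{eq:L2} and applying \eqref{eq:step1}, we find a constant
$C_*$ such that
\[
\|\phi(t,\theta_{-t}\omega,u_0)\|_\eta
\le C_*\big(e^{-\lambda t}\|u_0\|+r(\omega)\big)^\rho,\qquad t\ge1 .
\]
Therefore the ball
\[
K(\omega)=\big\{y\in X_\eta:\ \|y\|_\eta\le C_*(1+r(\omega))^\rho\big\}
\]
absorbs every $B\in\cD_0$. It is compact in $X_\alpha$ because $\eta>\alpha$. It is
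a random set because its distance from a point is a monotone function of
$r(\omega)$, and it lies in $\cD_\eta$ because $r(\theta_t\omega)$ grows
polynomially. Theorem~\ref{thm:FS} and the uniqueness argument after it complete
the proof.
\end{proof}

\subsection{Generalization to arbitrary growth in one dimension}\label{sec:one}

This subsection is not used above. If $N=1$ and $F$ obeys no growth bound, the
drift acts on $X_\alpha$ for $\alpha>1/4$, where
$X_\alpha\hookrightarrow L^\infty(D)$, and the same proof applies there.

\begin{theorem}\label{thm:one}
Let $N=1$ and $\frac14<\alpha<\frac12$. Assume {\rm(E)} and $f\in X$, and let $F$
be locally Lipschitz and satisfy {\rm(F2)}. Then the conclusions of
Theorem~\ref{thm:global} hold, and $\phi$ has a unique random attractor $\cA$ in
$X_\alpha$, which attracts every $B\in\cD_0$.
\end{theorem}

\begin{proof}
In the proof of Lemma~\ref{lem:dom}, take $k=C_F+|f|$ and
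$\mu=\sup_{[0,T]}\|z\|_{L^\infty}$. On $\{\pm v>\mu\}$ we have $\pm u>0$, and so
$\pm g\le k$. Lemma~\ref{lem:lin}~iii) now gives $|v|\le w+\mu$. Thus
\eqref{eq:dom} holds with $L^\infty$ in place of $L^{2\rho}$ and with exponent $1$
in place of $\rho$.

With these two replacements, the proofs of Theorem~\ref{thm:global},
\eqref{eq:step0} and \eqref{eq:L2} are unchanged. The right-hand side of
\eqref{eq:step1} becomes $\Psi(\|u_0\|+Y(\omega))$, where
$\Psi(s)=C(s+\max_{|a|\le Cs}|F(a)|)$. Theorem~\ref{thm:FS} then applies to
\[
K(\omega)=\big\{y\in X_\eta:\ \|y\|\le s(\omega),\
\|y\|_\eta\le\Psi(s(\omega))\big\},\qquad s(\omega)=C(1+r(\omega)).\qedhere
\]
\end{proof}

\begin{remark}
The same attractor serves for rougher data. Let $u\in C([0,\infty);X)$ satisfy
$F(u)\in L^2_{\rm loc}((0,\infty);X)$, and let $u(\tau+\cdot)$ satisfy
\eqref{eq:mild} for $\theta_\tau\omega$ for every $\tau>0$. By the $L^\infty$
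version of \eqref{eq:dom}, $u$ is locally bounded in $L^\infty(D)$ for $t>0$. Hence
$u\in C((0,\infty);X_\alpha)$ by Lemma~\ref{lem:lin}, and
$u(\tau+t)=\phi(t,\theta_\tau\omega,u(\tau))$. Using \eqref{eq:step0} with
$T=1-\tau$ and letting $\tau\to0$ gives
$\|u(1)\|\le\|u(0)\|+CY(\theta_1\omega)$. So all such solutions that start in a set
tempered in $L^2(D)$ lie in a member of $\cD_0$ at time one, and are attracted by
$\cA$. Consequently $\cA$ is the unique random attractor of any random dynamical
system on $X_\beta$, $0\le\beta\le\frac14$, that extends $\phi$ and consists of
such solutions. In the absence of a growth bound we do not claim well-posedness for
unbounded initial data.
\end{remark}

\end{document}
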